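\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,a4wide,hyperref}

\newtheorem{thmintro}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\id}{\mathrm{id}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ww}{\mathrm{W}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\vnt}{\mathbin{\bar\otimes}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sQ}{\mathsf{Q}}
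\newcommand{\sR}{\mathsf{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Cu}[1]{C_0^u(\mathbb{#1})}
\newcommand{\Linf}[1]{L^\infty(\mathbb{#1})}
\newcommand{\Linfhat}[1]{L^\infty(\widehat{\mathbb{#1}})}

\title{A direct construction of Hopf images in locally compact quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a new proof of the theorem of J\'oziak, Kasprzak and So{\l}tan on the existence of Hopf images in locally compact quantum groups. The dual of the Hopf image turns out to be just the von Neumann algebra generated by the slices of the unitary associated with the morphism. We construct its Haar weights directly, without using the Baaj--Vaes theorem and without first making the algebra stable under the scaling group or the unitary antipode. The argument applies to every invariant subalgebra, which answers a question of the same authors. As a consequence, their characterizations of generating morphisms hold with no additional assumptions.
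\end{abstract}
\maketitle

\section*{Introduction}

Every subset $X$ of a locally compact group $G$ lies in a smallest closed subgroup $H$. Inside the group von Neumann algebra of $G$ this subgroup is easy to find: the translations by elements of $X$ generate the group von Neumann algebra of $H$. The quantum counterpart of $H$ is the \emph{Hopf image}. It was introduced for Hopf algebras by Banica and Bichon \cite{BB}, treated for compact quantum groups in \cite{SS}, and constructed for all locally compact quantum groups by J\'oziak, Kasprzak and So{\l}tan \cite{JKS}. We show that the classical recipe works unchanged in this generality.

Fix a locally compact quantum group $\GG$, a $C^*$-algebra $B$ and $\beta\in\Mor(\Cu{G},B)$. As in \cite{JKS}, let $\mathcal{C}_\beta$ be the following category. An object is a triple $(\pi,\HH,\tilde\beta)$, where $\HH$ is a closed quantum subgroup of $\GG$ in the sense of Vaes, $\pi\in\Mor(\Cu{G},\Cu{H})$ is the associated morphism, and $\tilde\beta\in\Mor(\Cu{H},B)$ satisfies $\tilde\beta\circ\pi=\beta$. An arrow from $(\pi,\HH,\tilde\beta)$ to $(\pi',\KK,\beta')$ is a morphism $\varphi\in\Mor(\Cu{K},\Cu{H})$ intertwining the coproducts, with $\varphi\circ\pi'=\pi$ and $\tilde\beta\circ\varphi=\beta'$. An initial object is called the Hopf image of $\beta$. With $\WW^{\GG}\in M(C_0(\widehat{\GG})\otimes\Cu{G})$ the half-lifted Kac--Takesaki operator, put
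\[
X=(\id\otimes\beta)\WW^{\GG},\qquad \sN_\beta=\{(\id\otimes\omega)X\mid\omega\in B^*\}''\subseteq\Linfhat{G}.
\]

\begin{thmintro}\label{thm:main}
For every $\GG$ and $\beta$, the category $\mathcal{C}_\beta$ has an initial object $(\pi,\HH,\tilde\beta)$. It is given by $\Linfhat{H}=\sN_\beta$.
\end{thmintro}

The first assertion is \cite[Theorem 1]{JKS}. Its difficulty lies in the existence of Haar weights, since the universal property is then a formal matter. In \cite{JKS} the weights are supplied by the Baaj--Vaes theorem \cite[Proposition A.5]{BV}, which remains the standard tool for such purposes (see e.g.\ \cite{GHN}). That theorem is derived from a theory of Radon--Nikodym derivatives of weights under actions, and it applies to subalgebras preserved by the coproduct, the scaling group and the unitary antipode. For this reason \cite{JKS} has to enlarge $\sN_\beta$. The enlargement is then identified by analytic continuation, and separate arguments show that it equals $\sN_\beta$ when $\GG$ is compact, when $\GG$ is discrete, and when the scaling group preserves $\ker\beta$.

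We replace this whole chain, the Baaj--Vaes theorem included, by one statement.

\begin{thmintro}\label{thm:haar}
Let $(\sM,\Delta)$ be a von Neumann algebraic quantum group and $\sN\subseteq\sM$ a von Neumann subalgebra with $\Delta(\sN)\subseteq\sN\vnt\sN$. Then $(\sN,\Delta|_{\sN})$ has left and right Haar weights.
\end{thmintro}

Such a subalgebra is called \emph{invariant}. Whether every invariant subalgebra is a Baaj--Vaes subalgebra, equivalently a quantum group, was left open in \cite[Section 1.4]{JKS}. It was known for groups and their duals \cite{TT}, and for compact and discrete quantum groups (see \cite{NY} and the discussion in \cite{JKS}). We know of no earlier proof in general.

The proof uses the basic properties of crossed products and general modular theory. The algebra $\sN$ has a left and a right crossed product, and the two sit in a commuting square. This square gives an explicit formula for a Connes cocycle that turns any weight on $\sN$ into a Haar weight. The plan of correcting an arbitrary weight by a cocycle is in the spirit of \cite{BV}. What lets us dispense with their extra hypotheses is Lemmas \ref{lem:square} and \ref{lem:agree}. The latter adapts to weights a fact about states due to Accardi and Cecchini \cite{AC} (see also \cite{Petz}), by means of the amplification used for dominant weights in \cite{CT}.

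The morphism $\beta$ is \emph{generating} if its Hopf image is $(\id,\GG,\beta)$. Let $\theta(x)=X(x\otimes1)X^*$, $x\in\Linf{G}$, be the associated partial action, and let $U^\beta$ be the $\beta$-restriction of a representation $U$ (recalled in Section \ref{sec:gen}).

\begin{thmintro}\label{thm:gen}
For every $\GG$ and $\beta$ the following are equivalent:
\begin{enumerate}
\item[(i)] $\beta$ is generating;
\item[(ii)] $\sN_\beta=\Linfhat{G}$;
\item[(iii)] $\{x\in\Linf{G}\mid\theta(x)=x\otimes1\}=\CC1$;
\item[(iv)] the map $U\mapsto U^\beta$ is injective on representations of $\GG$;
\item[(v)] $\Hom(U^\beta,\tilde U^\beta)=\Hom(U,\tilde U)$ for all representations $U,\tilde U$ of $\GG$.
\end{enumerate}
\end{thmintro}

This contains \cite[Theorem 3]{JKS}, where (i)$\Rightarrow$(ii) was obtained in the three special cases listed above. Theorems 2 and 4 of \cite{JKS} follow in a few lines.

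Section \ref{sec:prelim} states the results that we quote. Theorems \ref{thm:main} and \ref{thm:haar} are proved in Section \ref{sec:constr}, and Theorem \ref{thm:gen} in Section \ref{sec:gen}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Weights}
Von Neumann subalgebras contain the unit, and n.s.f.\ means normal, semifinite and faithful. For an n.s.f.\ weight $\nu$ we write $\eta_\nu\colon\mathfrak{n}_\nu\to H_\nu$ for the GNS map, $\nabla_\nu$ for the modular operator and $\sigma^\nu$ for the modular group. Recall that $\nu$ is a sum of positive normal functionals and that $\sigma^{\nu\otimes\mu}_t=\sigma_t^\nu\otimes\sigma_t^\mu$. We use the following standard facts, for which see \cite[Chapters VII--IX]{Tak}.
\begin{enumerate}
\item[(W1)] (Haagerup) If $E$ is an n.s.f.\ operator valued weight onto a subalgebra carrying n.s.f.\ weights $\nu,\nu_1$, then $\sigma^{\nu\circ E}$ extends $\sigma^\nu$, and $[D(\nu_1\circ E):D(\nu\circ E)]_t=[D\nu_1:D\nu]_t$.
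\item[(W2)] (Connes) Every strongly continuous family of unitaries with $u_{s+t}=u_s\sigma_s^\nu(u_t)$ is of the form $u_t=[D\nu_1:D\nu]_t$ for an n.s.f.\ weight $\nu_1$.
\item[(W3)] A unitary $u$ is fixed by $\sigma^\nu$ if and only if $\nu\circ\Ad u=\nu$.
\item[(W4)] If $z\in\mathfrak{n}_\nu$, then $z^*\in\mathfrak{n}_\nu$ if and only if $\eta_\nu(z)$ is in the domain of $\nabla_\nu^{1/2}$. In that case $\nu(zz^*)=\|\nabla_\nu^{1/2}\eta_\nu(z)\|^2$.
\end{enumerate}
We also use that every continuous projective unitary representation of $\RR$ lifts to a strongly continuous unitary representation \cite{Bar}.

\subsection{Quantum groups and crossed products}\label{sec:cp}
A von Neumann algebraic quantum group \cite{KV} is a von Neumann algebra $\sM$ with a coproduct $\Delta$ that admits a left and a right invariant n.s.f.\ weight. Left invariance of $\nu$ means that $\nu((\omega\otimes\id)\Delta(a))=\omega(1)\nu(a)$ for all $\omega\in\sM_*^+$ and $a\in\sM_+$ with $\nu(a)<\infty$.

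Let $\sM$ act standardly on $H$. Let $\sD\subseteq\sB(H)$ be the dual algebra $\widehat M$ of \cite{KV}, and $h$ its left Haar weight. The left and right regular representations are multiplicative unitaries $W\in\sM\vnt\sD$ and $V\in\sD'\vnt\sM$, and
\[
\Delta(x)=W^*(1\otimes x)W=V(x\otimes1)V^*,\qquad \sM\cap\sD'=\CC1,\qquad(\sM\cup\sD)''=\sB(H).
\]
Define $\lambda\colon\sB(H)\to\sD\vnt\sB(H)$ and $\lambda'\colon\sB(H)\to\sB(H)\vnt\sD'$ by
\[
\lambda(z)=WV(z\otimes1)V^*W^*,\qquad \lambda'(z)=V^*W^*(1\otimes z)WV .
\]
For $x\in\sM$, $b\in\sD$ and $b'\in\sD'$ this gives
\[
\lambda(x)=1\otimes x,\quad\lambda(b)=W(b\otimes1)W^*,\quad\lambda'(x)=x\otimes1,\quad\lambda'(b')=V^*(1\otimes b')V.
\]
Thus $\lambda|_{\sD}$ is the opposite of the coproduct of $\sD$. In particular, the slices $(\omega\otimes\id)\lambda(b)$ generate $\sD$. Put $T=(h\otimes\id)\circ\lambda$, a map from $\sB(H)_+$ to its extended positive cone. Then
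\begin{align}
T(b)&=h(b)1&&(b\in\sD_+),\label{eq:T1}\\
T(b^*ab)&=(\omega_{\eta_h(b)}\otimes\id)\Delta(a)&&(b\in\mathfrak{n}_h,\ a\in\sM_+),\label{eq:T2}
\end{align}
where $\omega_\xi$ is the vector functional of $\xi$. The first formula is the invariance of $h$ \cite[Proposition 3.1]{KV}. For the second, recall that the regular representation of the dual is defined by $\eta_h((\id\otimes\omega)\lambda(b))=(\id\otimes\omega)(W)\eta_h(b)$. Expanding in an orthonormal basis, we see that both sides of \eqref{eq:T2} take the value $\|(1\otimes a^{1/2})W(\eta_h(b)\otimes\xi)\|^2$ at $\omega_\xi$.

The following is a basic part of the theory of crossed products, which goes back to Enock and Schwartz.

\begin{theorem}[{\cite[Propositions 2.2, 2.4, 2.5 and Theorem 2.7]{Vaes}}]\label{thm:cp}
Let $\alpha\colon\sQ\to\sM\vnt\sQ$ be a left action, with crossed product $\widetilde\sQ=(\alpha(\sQ)\cup\sD\otimes1)''$. Then $\lambda\otimes\id$ restricts to the dual action $\widetilde\sQ\to\sD\vnt\widetilde\sQ$, and the following hold.
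\begin{enumerate}
\item[(a)] The fixed point algebra of the dual action is $\alpha(\sQ)$, and $T\otimes\id$ restricts to an n.s.f.\ operator valued weight from $\widetilde\sQ$ onto $\alpha(\sQ)$.
\item[(b)] If $\nu$ is an n.s.f.\ weight on $\alpha(\sQ)$ and $\sigma$ is the modular group of $\nu\circ(T\otimes\id)$, then
\[(\lambda\otimes\id)\circ\sigma_t=(\kappa_t\otimes\sigma_t)\circ(\lambda\otimes\id),\]
where $\kappa$ is a one-parameter automorphism group of $\sD$ depending only on $(\sM,\Delta)$.
\end{enumerate}
\end{theorem}

Part (b) is the commutation relation in \cite[Proposition 2.4]{Vaes}, applied to the dual action. In the notation used there, $\kappa_t=\Ad Q^{it}$.

Passing to the opposite coproduct interchanges $\sD$ with $\sD'$ and, up to the flip, $\lambda$ with $\lambda'$. So Theorem \ref{thm:cp} has a mirror version for right actions $\alpha\colon\sQ\to\sQ\vnt\sM$. There the crossed product is $(\alpha(\sQ)\cup1\otimes\sD')''$, the dual action is $\id\otimes\lambda'$, and the operator valued weight is $\id\otimes T'$, where $T'=(\id\otimes h')\circ\lambda'$ and $h'$ is the corresponding Haar weight of $\sD'$.

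\subsection{Representations and subgroups}\label{sec:sub}
For $\GG$ we keep the conventions of \cite{DKSS,JKS}. The reducing morphism is $\Lambda_{\GG}$ and the Kac--Takesaki operator is $\ww^{\GG}=(\id\otimes\Lambda_{\GG})\WW^{\GG}$. We have
\[
(\widehat\Delta\otimes\id)\WW^{\GG}=\WW^{\GG}_{23}\WW^{\GG}_{13},\qquad(\id\otimes\Delta^u)\WW^{\GG}=\WW^{\GG}_{12}\WW^{\GG}_{13}.
\]
If $\sM=\Linfhat{G}$ in Section \ref{sec:cp}, then $\sD'=\Linf{G}$.

\begin{theorem}[\cite{Kus}]\label{thm:kus}
The slices $(\omega\otimes\id)\WW^{\GG}$, $\omega\in\Linfhat{G}_*$, form a dense subspace of $\Cu{G}$. Every unitary $Y\in\Linfhat{G}\vnt\sB(\cH)$ with $(\widehat\Delta\otimes\id)Y=Y_{23}Y_{13}$ equals $(\id\otimes\phi)\WW^{\GG}$ for a unique nondegenerate representation $\phi$ of $\Cu{G}$ on $\cH$.
\end{theorem}

A closed quantum subgroup $\KK$ of $\GG$ is given by an injective normal unital $*$-homomorphism $\gamma\colon\Linfhat{K}\to\Linfhat{G}$ intertwining the coproducts \cite{DKSS}. Its associated morphism $\pi_{\KK}$ is determined, through Theorem \ref{thm:kus}, by
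\begin{equation}\label{eq:sub}
(\id\otimes\pi_{\KK})\WW^{\GG}=(\gamma\otimes\id)\WW^{\KK}.
\end{equation}
It intertwines the coproducts. Every normal functional on $\Linfhat{K}$ has the form $\omega\circ\gamma$, so slicing \eqref{eq:sub} shows that $\pi_{\KK}(\Cu{G})=\Cu{K}$.

\section{Construction of the Hopf image}\label{sec:constr}

\subsection{The algebra \texorpdfstring{$\sN_\beta$}{N}}
Represent $B$ faithfully and nondegenerately on a Hilbert space $\cH$.

\begin{lemma}\label{lem:leg}
$\sN_\beta$ is the smallest von Neumann algebra $\sQ$ on $L^2(\GG)$ with $X\in\sQ\vnt\sB(\cH)$. It is an invariant subalgebra of $\Linfhat{G}$.
\end{lemma}

\begin{proof}
An operator $y$ commutes with all slices of $X$ if and only if $y\otimes1$ commutes with $X$. Since $X$ is unitary, such operators form a von Neumann algebra, and taking commutants gives the first claim. Next, $(\widehat\Delta\otimes\id)X=X_{23}X_{13}$ lies in $\sN_\beta\vnt\sN_\beta\vnt\sB(\cH)$. So the von Neumann algebra $\widehat\Delta^{-1}(\sN_\beta\vnt\sN_\beta)$ contains all normal slices of $X$, and by the first claim it contains $\sN_\beta$.
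\end{proof}

\subsection{Haar weights on invariant subalgebras}\label{sec:haar}
Let $\sN\subseteq\sM$ be invariant, and put
\[
\sL=(\sN\cup\sD)'',\qquad\sR=(\sN\cup\sD')'',\qquad\sP=\sR'=\sD\cap\sN'.
\]
Define $\alpha(z)=V(z\otimes1)V^*$ on $\sL$ and $\alpha'(z)=W^*(1\otimes z)W$ on $\sR$. Both maps equal $\Delta$ on $\sN$, while $\alpha(b)=b\otimes1$ on $\sD$ and $\alpha'(b')=1\otimes b'$ on $\sD'$. Hence $\alpha(\sL)$ and $\alpha'(\sR)$ are the crossed products of $\sN$ by $\Delta|_{\sN}$, regarded as a left and as a right action respectively. On generators we see that
\begin{equation}\label{eq:transport}
(\lambda\otimes\id)\circ\alpha=(\id\otimes\alpha)\circ\lambda,\qquad(\id\otimes\lambda')\circ\alpha'=(\alpha'\otimes\id)\circ\lambda'.
\end{equation}
By Theorem \ref{thm:cp}(a), $T\colon\sL\to\sN$ and $T'\colon\sR\to\sN$ are therefore n.s.f.\ operator valued weights, and $\sN$ is the fixed point algebra of both $\lambda|_{\sL}$ and $\lambda'|_{\sR}$. In particular
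\begin{equation}\label{eq:cap}
\sL\cap\sM=\sN=\sR\cap\sM.
\end{equation}

Choose any n.s.f.\ weight $\nu$ on $\sN$. Let $\sigma$ be the modular group of $\Phi=\nu\circ T$ on $\sL$, and $\sigma'$ that of $\Phi'=\nu\circ T'$ on $\sR$. Both extend $\sigma^\nu$, by (W1). Define
\[
\rho_t=\sigma_t\circ\sigma^h_{-t}\colon\sD\to\sL,\qquad\rho'_t=\sigma'_t\circ\sigma^{h'}_{-t}\colon\sD'\to\sR.
\]
Apply Theorem \ref{thm:cp}(b) once to $\sN$ and once to $\CC$, whose crossed product is $\sD$ with the weight $h$. The automorphisms $\kappa_t$ cancel. Together with the mirror statement this gives
\begin{equation}\label{eq:equiv}
\lambda\circ\rho_t=(\id\otimes\rho_t)\circ\lambda,\qquad\lambda'\circ\rho'_t=(\rho'_t\otimes\id)\circ\lambda'.
\end{equation}
Our aim is to change $\nu$ so that every $\rho_t$ becomes the identity. The new weight will be left invariant.

\begin{lemma}\label{lem:square}
The algebras $\sigma_t(\sD)=\rho_t(\sD)$ and $\sigma'_t(\sD')=\rho'_t(\sD')$ commute.
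\end{lemma}

\begin{proof}
Since $\sN$ is invariant, $\alpha$ is a right action on $\sL$ and $\alpha'$ is a left action on $\sR$. These two actions have the same crossed product,
\[
\sC=\bigl(\Delta(\sN)\cup\sD\otimes1\cup1\otimes\sD'\bigr)''.
\]
So we have n.s.f.\ operator valued weights $\id\otimes T'\colon\sC\to\alpha(\sL)$ and $T\otimes\id\colon\sC\to\alpha'(\sR)$. Writing $h$ and $h'$ as sums of positive normal functionals expresses $T$ and $T'$ as sums of normal completely positive maps on $\sB(H)$. Hence $(T\otimes\id)\circ(\id\otimes T')=(\id\otimes T')\circ(T\otimes\id)$. Composing with $\nu\circ\Delta^{-1}$ and using \eqref{eq:transport}, we get
\[
\Phi\circ\alpha^{-1}\circ(\id\otimes T')=\Phi'\circ\alpha'^{-1}\circ(T\otimes\id).
\]
By (W1), the modular automorphism of this weight at time $t$ carries the commuting algebras $\alpha(\sD)=\sD\otimes1$ and $\alpha'(\sD')=1\otimes\sD'$ onto $\alpha(\rho_t(\sD))$ and $\alpha'(\rho'_t(\sD'))$. Conjugating by $W$, we find that $\lambda(\rho_t(\sD))$ commutes with $1\otimes\rho'_t(\sD')$. By \eqref{eq:equiv}, the slices $(\omega\otimes\id)\lambda(\rho_t(b))$ generate $\rho_t(\sD)$, and the lemma follows.
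\end{proof}

\begin{lemma}\label{lem:agree}
We have $\sigma_t(\sP)=\sP$, and $\sigma_t=\sigma^h_t$ on $\sP$. Thus $\rho_t$ is the identity on $\sP$.
\end{lemma}

\begin{proof}
The algebra $\sigma_t(\sP)$ commutes with $\sigma_t(\sN)=\sN=\sigma'_t(\sN)$ and, by Lemma \ref{lem:square}, with $\sigma'_t(\sD')$. So it commutes with $\sigma'_t(\sR)=\sR$, that is, $\sigma_t(\sP)\subseteq\sP$. Equality follows on replacing $t$ by $-t$.

Let $\mu$ be an n.s.f.\ weight on $\sB(L^2(\RR))$ whose modular group is implemented by the translations, so that $\sigma^\mu_t(f)=f(\,\cdot-t)$ for $f\in L^\infty(\RR)$. Pick $x\in\sN$ with $\nu(x^*x)=1$. By \eqref{eq:T1}, $\Phi(x^*bx)=h(b)$ for all $b\in\sD_+$. Writing $\mu$ as a sum of functionals, we obtain
\begin{equation}\label{eq:cut}
(\Phi\otimes\mu)\bigl((x^*\otimes1)z(x\otimes1)\bigr)=(h\otimes\mu)(z),\qquad z\in\bigl(\sD\vnt\sB(L^2(\RR))\bigr)_+ .
\end{equation}
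Given a unitary $y\in\sP$, let $Y\in\sP\vnt L^\infty(\RR)$ be the unitary $s\mapsto\sigma_s(y)$. It is fixed by $\sigma_t\otimes\sigma^\mu_t$, so $\Ad Y$ preserves $\Phi\otimes\mu$ by (W3). As $Y$ commutes with $x\otimes1$, formula \eqref{eq:cut} shows that $\Ad Y$ preserves $h\otimes\mu$. By (W3) again, $Y$ is fixed by $\sigma^h_t\otimes\sigma^\mu_t$. So the continuous functions $s\mapsto\sigma^h_t(\sigma_{s-t}(y))$ and $s\mapsto\sigma_s(y)$ coincide. Taking $s=t$ gives $\sigma_t^h(y)=\sigma_t(y)$.
\end{proof}

\begin{lemma}\label{lem:cocycle}
The weight $\nu$ can be chosen so that $\sigma_t=\sigma^h_t$ on $\sD$ for all $t\in\RR$.
\end{lemma}

\begin{proof}
Start with any $\nu$. Put $W_t=(\id\otimes\rho_t)W$ and $V_t=(\rho'_t\otimes\id)V$, and consider the strongly continuous family of unitaries
\[
K_t=W_t^*\,WV\,V_t^*.
\]
The pentagon equation reads $(\lambda'\otimes\id)V=V_{13}V_{23}$, so $(\lambda'\otimes\id)V_t=(V_t)_{13}V_{23}$ by \eqref{eq:equiv}. Hence the first leg of $VV_t^*\in\sR\vnt\sM$ is fixed by $\lambda'$, and so lies in $\sN$. It follows that $K_t\in\sM\vnt\sB(H)$.

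For $b\in\sD$, the operator $\rho_t(b)\otimes1$ commutes with $V_t$ by Lemma \ref{lem:square}. Therefore, by \eqref{eq:equiv},
\[
K_t(\rho_t(b)\otimes1)K_t^*=W_t^*\lambda(\rho_t(b))W_t=(\id\otimes\rho_t)\bigl(W^*\lambda(b)W\bigr)=b\otimes1.
\]
Thus every normal slice $u=(\id\otimes\omega)K_t\in\sM$ satisfies $u\rho_t(b)=bu$. By Lemma \ref{lem:agree}, $u$ commutes with $\sP$, so $u\in\sR\cap\sM=\sN$. In other words, all these slices belong to
\[
\mathcal{U}_t=\{u\in\sN\mid u\sigma_t(b)=\sigma^h_t(b)u\text{ for all }b\in\sD\},
\]
which is therefore nonzero.

If $u,v\in\mathcal{U}_t$, then $uv^*\in\sN\cap\sD'=\CC1$ and $u^*v\in\sigma_t(\sN\cap\sD')=\CC1$. So $\mathcal{U}_t$ is spanned by a single unitary $u_t$. Normalizing a fixed slice of $K_t$ gives a continuous choice of $u_t$ near any given point. The definition of $\mathcal{U}_t$ shows that $u_s\sigma^\nu_s(u_t)\in\mathcal{U}_{s+t}$. Hence $t\mapsto u_t\nabla_\nu^{it}$ is a continuous projective representation of $\RR$ on $H_\nu$. Lifting it, we may assume that $(u_t)$ is strongly continuous and $u_{s+t}=u_s\sigma_s^\nu(u_t)$.

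By (W2), $u_t=[D\nu_1:D\nu]_t$ for an n.s.f.\ weight $\nu_1$ on $\sN$. By (W1), the modular group of $\nu_1\circ T$ is $\Ad u_t\circ\sigma_t$, and this equals $\sigma^h_t$ on $\sD$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:haar}]
Take $\nu$ as in Lemma \ref{lem:cocycle}. By \eqref{eq:T1}, $\Phi(x^*b^*bx)=h(b^*b)\nu(x^*x)$ for $b\in\mathfrak{n}_h$ and $x\in\mathfrak{n}_\nu$. By polarization,
\[
\eta_h(b)\otimes\eta_\nu(x)\longmapsto\eta_\Phi(bx)
\]
extends to an isometry. Since $\sigma_t(bx)=\sigma_t^h(b)\sigma_t^\nu(x)$, this isometry intertwines $\nabla_h^{it}\otimes\nabla_\nu^{it}$ with $\nabla_\Phi^{it}$.

Let $a\in\sN_+$ with $\nu(a)<\infty$, and let $b\in\mathfrak{n}_h\cap\mathfrak{n}_h^*$. Then $\eta_\Phi(b^*a^{1/2})$ is in the domain of $\nabla_\Phi^{1/2}$, and \eqref{eq:T2} and (W4) give
\begin{align*}
\nu\bigl((\omega_{\eta_h(b)}\otimes\id)\Delta(a)\bigr)=\Phi(b^*ab)&=\bigl\|\nabla_\Phi^{1/2}\eta_\Phi(b^*a^{1/2})\bigr\|^2\\
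&=\bigl\|\nabla_h^{1/2}\eta_h(b^*)\bigr\|^2\,\bigl\|\nabla_\nu^{1/2}\eta_\nu(a^{1/2})\bigr\|^2=\|\eta_h(b)\|^2\,\nu(a).
\end{align*}
So the lower semicontinuous quadratic form $\xi\mapsto\nu((\omega_\xi\otimes\id)\Delta(a))$ equals $\nu(a)\|\xi\|^2$ on a dense subspace of $H$. It is therefore bounded, and the equality holds on all of $H$. Every positive normal functional on $\sN$ is some $\omega_\xi$, because $\sM$ acts standardly. Thus $\nu$ is left invariant. The same result for the opposite coproduct provides a right invariant weight.
\end{proof}

\subsection{The universal property}
The remaining step is formal. The criterion below appears in \cite[Section 2.3]{JKS}, and surjectivity of $\pi_{\KK}$ gives it a quick proof.

\begin{lemma}\label{lem:factor}
Let $\KK$ be a closed quantum subgroup of $\GG$, with $\gamma$ and $\pi_{\KK}$ as in \eqref{eq:sub}. Then $\beta=\beta'\circ\pi_{\KK}$ for some $\beta'\in\Mor(\Cu{K},B)$ if and only if $\sN_\beta\subseteq\gamma(\Linfhat{K})$.
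\end{lemma}

\begin{proof}
If $\beta'$ exists, then $X=(\gamma\otimes\id)(\id\otimes\beta')\WW^{\KK}$, and Lemma \ref{lem:leg} gives the inclusion. Conversely, given the inclusion, Theorem \ref{thm:kus} yields a representation $\beta'$ of $\Cu{K}$ on $\cH$ with $(\id\otimes\beta')\WW^{\KK}=(\gamma^{-1}\otimes\id)X$. By \eqref{eq:sub} and uniqueness in Theorem \ref{thm:kus}, $\beta'\circ\pi_{\KK}=\beta$. As $\pi_{\KK}$ is onto, $\beta'$ has the same range as $\beta$, so $\beta'\in\Mor(\Cu{K},B)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:leg} and Theorem \ref{thm:haar}, $\sN_\beta=\Linfhat{H}$ for a closed quantum subgroup $\HH$ of $\GG$. Put $\pi=\pi_{\HH}$. Lemma \ref{lem:factor} gives an object $(\pi,\HH,\tilde\beta)$ of $\mathcal{C}_\beta$.

Let $(\pi_{\KK},\KK,\beta')$ be any object. By \eqref{eq:sub} and Lemma \ref{lem:factor} we have $\sN_\pi\subseteq\sN_\beta\subseteq\gamma(\Linfhat{K})$. Applying Lemma \ref{lem:factor} to $\pi$ in place of $\beta$, we get $\varphi\in\Mor(\Cu{K},\Cu{H})$ with $\varphi\circ\pi_{\KK}=\pi$. Since $\pi_{\KK}$ is onto, this $\varphi$ is unique, intertwines the coproducts and satisfies $\tilde\beta\circ\varphi=\beta'$.
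\end{proof}

\section{Generating morphisms and intertwiners}\label{sec:gen}

A representation $U\in M(K(\cH_U)\otimes C_0(\GG))$ of $\GG$ has a unique unitary lift $\mathbb{U}\in M(K(\cH_U)\otimes\Cu{G})$ with $(\id\otimes\Delta^u)\mathbb{U}=\mathbb{U}_{12}\mathbb{U}_{13}$ \cite{Kus}. Put $U^\beta=(\id\otimes\beta)\mathbb{U}$, so that $(\ww^{\GG})^\beta=X$. The identity $(\widehat\Delta\otimes\id)X=X_{23}X_{13}$ can be rewritten as $(\id\otimes\theta)\ww^{\GG}=\ww^{\GG}_{12}X_{13}$. Slicing it gives $\theta\circ\Lambda_{\GG}=(\Lambda_{\GG}\otimes\beta)\circ\Delta^u$, and hence
\begin{equation}\label{eq:res}
(\id\otimes\theta)U=U_{12}U^\beta_{13}.
\end{equation}
This is the equation by which the $\beta$-restriction is defined in \cite{JKS}. We write $\Hom(U,\tilde U)$ for the space of bounded operators $t$ with $(t\otimes1)U=\tilde U(t\otimes1)$, and likewise for restrictions.

\begin{proof}[Proof of Theorem \ref{thm:gen}]
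(i)$\Leftrightarrow$(ii). If (ii) holds, the initial object constructed above is $(\id,\GG,\beta)$. Conversely, if $(\id,\GG,\beta)$ is initial, then the identity of $\Cu{G}$ factors through $\pi$. Lemma \ref{lem:factor} then gives $\Linfhat{G}=\sN_{\id}\subseteq\sN_\beta$.

(ii)$\Leftrightarrow$(iii). Take $\sM=\Linfhat{G}$ and $\sN=\sN_\beta$ in Section \ref{sec:haar}. The fixed point algebra of $\theta$ is $\sD'\cap\sN'=\sL'$. It is trivial if and only if $\sL=\sB(H)$. By \eqref{eq:cap} and $(\sM\cup\sD)''=\sB(H)$, this happens if and only if $\sN=\sM$.

For the remaining implications we follow the proof of \cite[Theorem 3]{JKS}, inserting an intertwiner.

(iii)$\Rightarrow$(v). The inclusion $\Hom(U,\tilde U)\subseteq\Hom(U^\beta,\tilde U^\beta)$ is immediate from \eqref{eq:res}. Let $t\in\Hom(U^\beta,\tilde U^\beta)$. By \eqref{eq:res}, the second leg of $\tilde U(t\otimes1)U^*$ is fixed by $\theta$, so $\tilde U(t\otimes1)U^*=s\otimes1$ for some $s$. Applying $\id\otimes\Delta$ gives $\tilde U(s\otimes1)U^*=s\otimes1$. Hence $t=s\in\Hom(U,\tilde U)$.

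(v)$\Rightarrow$(iv). If $U^\beta=\tilde U^\beta$, then $1\in\Hom(U,\tilde U)$.

(iv)$\Rightarrow$(ii). For a unitary $u\in\sN_\beta'$, the representations $\ww^{\GG}$ and $(u\otimes1)\ww^{\GG}(u^*\otimes1)$ both restrict to $X$. So they are equal, and $u\in\Linfhat{G}'$.
\end{proof}

We conclude by recovering Theorems 2 and 4 of \cite{JKS}.

\begin{corollary}
\begin{enumerate}
\item[(a)] Let $\beta$ be generating and let $\varphi,\tilde\varphi\in\Mor(\Cu{K},\Cu{G})$ intertwine the coproducts. If $\beta\circ\varphi=\beta\circ\tilde\varphi$, then $\varphi=\tilde\varphi$.
\item[(b)] Let $(\HH_i)_{i\in I}$ be closed quantum subgroups of $\GG$, with embeddings $\gamma_i$. The algebras $\gamma_i(L^\infty(\widehat{\HH}_i))$ generate $\Linfhat{G}$ if and only if
\[\Hom(U,\tilde U)=\bigcap_{i\in I}\Hom(U^{\HH_i},\tilde U^{\HH_i})\]
for all representations $U,\tilde U$ of $\GG$, where $U^{\HH_i}$ is the restriction of $U$ to $\HH_i$.
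\end{enumerate}
\end{corollary}

\begin{proof}
(a) The unitaries $(\id\otimes\varphi)\WW^{\KK}$ and $(\id\otimes\tilde\varphi)\WW^{\KK}$ are the lifts of two representations of $\GG$ with the same $\beta$-restriction. By (iv) and uniqueness of lifts they are equal, so $\varphi=\tilde\varphi$.

(b) Let $B$ be the $c_0$-direct sum of the algebras $C_0(\HH_i)$, and let $\beta=(\Lambda_{\HH_i}\circ\pi_{\HH_i})_{i\in I}$. By \eqref{eq:sub}, $\sN_\beta$ is generated by the algebras $\gamma_i(L^\infty(\widehat{\HH}_i))$. Since $U^\beta=(U^{\HH_i})_{i\in I}$, the claim is the equivalence of (ii) and (v).
\end{proof}

\begin{thebibliography}{DKSS12}

\bibitem[AC82]{AC} L.~Accardi and C.~Cecchini, \emph{Conditional expectations in von Neumann algebras and a theorem of Takesaki}, J. Funct. Anal. \textbf{45} (1982), 245--273.

\bibitem[BV05]{BV} S.~Baaj and S.~Vaes, \emph{Double crossed products of locally compact quantum groups}, J. Inst. Math. Jussieu \textbf{4} (2005), 135--173.

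\bibitem[BB10]{BB} T.~Banica and J.~Bichon, \emph{Hopf images and inner faithful representations}, Glasg. Math. J. \textbf{52} (2010), 677--703.

\bibitem[Bar54]{Bar} V.~Bargmann, \emph{On unitary ray representations of continuous groups}, Ann. of Math. \textbf{59} (1954), 1--46.

\bibitem[CT77]{CT} A.~Connes and M.~Takesaki, \emph{The flow of weights on factors of type III}, T\^ohoku Math. J. \textbf{29} (1977), 473--575.

\bibitem[DKSS12]{DKSS} M.~Daws, P.~Kasprzak, A.~Skalski and P.~M.~So{\l}tan, \emph{Closed quantum subgroups of locally compact quantum groups}, Adv. Math. \textbf{231} (2012), 3473--3501.

\bibitem[GHN26]{GHN} A.~Garcia Guinto, L.~Hall and B.~Nelson, \emph{Almost unimodular quantum groups}, arXiv:2611.16136.

\bibitem[JKS16]{JKS} P.~J\'oziak, P.~Kasprzak and P.~M.~So{\l}tan, \emph{Hopf images in locally compact quantum groups}, arXiv:1611.06225.

\bibitem[Kus01]{Kus} J.~Kustermans, \emph{Locally compact quantum groups in the universal setting}, Internat. J. Math. \textbf{12} (2001), 289--338.

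\bibitem[KV03]{KV} J.~Kustermans and S.~Vaes, \emph{Locally compact quantum groups in the von Neumann algebraic setting}, Math. Scand. \textbf{92} (2003), 68--92.

\bibitem[NY14]{NY} S.~Neshveyev and M.~Yamashita, \emph{Categorical duality for Yetter--Drinfeld algebras}, Doc. Math. \textbf{19} (2014), 1105--1139.

\bibitem[Pet86]{Petz} D.~Petz, \emph{Sufficient subalgebras and the relative entropy of states of a von Neumann algebra}, Comm. Math. Phys. \textbf{105} (1986), 123--131.

\bibitem[SS16]{SS} A.~Skalski and P.~M.~So{\l}tan, \emph{Quantum families of invertible maps and related problems}, Canad. J. Math. \textbf{68} (2016), 698--720.

\bibitem[Tak03]{Tak} M.~Takesaki, \emph{Theory of Operator Algebras II}, Springer, 2003.

\bibitem[TT71]{TT} M.~Takesaki and N.~Tatsuuma, \emph{Duality and subgroups}, Ann. of Math. \textbf{93} (1971), 344--364.

\bibitem[Vae01]{Vaes} S.~Vaes, \emph{The unitary implementation of a locally compact quantum group action}, J. Funct. Anal. \textbf{180} (2001), 426--480.

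\end{thebibliography}

\end{document}
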